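# Convergence and Comparative Statics of Misspecified Bayesian Learning in Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A forward-looking Bayesian agent controls a finite Markov decision process using a misspecified model with any number of unknown parameters. We prove that, under strict complementarities and for generic payoffs, she almost surely settles on a strict Berk–Nash equilibrium. This holds for every discount factor below one and every optimal strategy, even when there are several equilibria and the mean dynamics has periodic orbits. Conversely, each strict equilibrium is reached with positive probability from every regular prior. We deduce monotone comparative statics for the outcomes of learning itself, the exact range of the long-run cost of misspecification, and a convergence theorem for several interacting learners.

*JEL classification:* C61, C73, D83.

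> *The cost of this approach is that it can only be used to characterize asymptotic behavior, as opposed to the actual dynamics …*
>
> Esponda and Pouzo (arXiv:1502.06901, Remark 1)

## 1. Introduction

An agent with a wrong model of her environment produces the data from which she learns. Her beliefs determine her actions, her actions determine what she observes, and her observations determine which wrong model fits best. Since Nyarko (1991) it has been known that this feedback need not come to rest.

Esponda and Pouzo (2021; hereafter EP) study this feedback in a Markov decision process (MDP). The agent sees a state $s$ and picks an action $x$. The next state is drawn from $Q(\cdot|s,x)$, while she believes that it is drawn from one of the models $Q_\theta$. With belief $\mu$ about $\theta$, she solves

$$V(s,\mu)=\max_{x}\sum_{s'}\{u(s,x,s')+\beta V(s',\mu')\}\int Q_\theta(s'|s,x)\,\mu(d\theta),\tag{1}$$

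where $\mu'$ is the Bayesian update. EP give conditions under which her behavior, *if it converges*, converges to a Berk–Nash equilibrium. Ghosh (2025) studies how the least and greatest equilibria respond to shocks when the primitives are monotone and $\theta$ is a scalar. He lists vector parameters and the dynamics of learning as directions for further work.

Comparative statics of equilibria describe the agent only if she reaches an equilibrium. Does she, and which equilibria can she reach?

We answer both questions for finite MDPs with strict complementarities and a parameter of any dimension. Theorem 1 shows that, with probability one, the agent eventually follows a single policy, and that this policy is a strict Berk–Nash equilibrium. Theorem 2 shows that every strict equilibrium has positive probability. The possible outcomes of (1) are therefore the fixed points of an increasing map on a finite lattice, and they can be found without solving (1). Theorem 3 gives their comparative statics. Theorem 4 extends convergence to several learners.

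There are three obstacles. With a vector parameter, monotonicity does not exclude cycles, and we give an example whose mean dynamics has a periodic orbit. With finitely many actions the mean dynamics is discontinuous, so cycles cannot be excluded by linearization. Finally, the learning process is not itself monotone. The agent experiments, and the same outcome can be worse news after a higher action.

Our setting is narrower than Ghosh's in that states and actions are finite, as in EP, and we require full support and strict complementarities.

**Related literature.** The theory descends from Berk (1966) and Esponda and Pouzo (2016). The learning foundations for MDPs in EP and in Anderson, Duanmu, Ghosh and Khan (2024) assume that behavior converges. We know of no earlier theorem that proves almost sure convergence of the Bayesian agent in a general class of misspecified MDPs.

More is known for repeated static problems. Heidhues, Kőszegi and Strack (2018, 2021) prove convergence with a scalar parameter. Esponda, Pouzo and Yamamoto (2021) approximate action frequencies by a differential inclusion, deduce convergence in one-dimensional models, and give examples of cycles. Frick, Iijima and Ishii (2023) give conditions for the local or global stability of a given belief. Esponda and Pouzo (2025) confine limit actions to a rationalizable set. Fudenberg, Lanzani and Strack (2021) study which equilibria can be limits, and their results on convergence with positive probability are the closest to our Theorem 2. These results do not yield Theorem 1 even in the static case.

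The closest mathematical result is that of Benaïm and Faure (2012), which builds on Hirsch (1985) and Benaïm (2000). They prove that stochastic approximation with a smooth, cooperative and irreducible vector field converges to the set of equilibria. Their argument uses normal hyperbolicity, which is not available here. From them and from Pemantle (1990) we take the idea that a fluctuation of order $t^{-1/2}$ occurs with probability bounded below, together with the use of Lévy's zero–one law.

Comparing a solution with its translates is familiar from monotone dynamical systems and from the sliding method of Berestycki and Nirenberg (1991). Our treatment of Markov noise by the Poisson equation is standard (Benveniste, Métivier and Priouret, 1990). Kaji, Kandori and Yamamoto (2026) use the second-order value of experimentation in a correctly specified regression, in the spirit of our Lemma 1. The main new steps are Lemmas 5 and 6.

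**Outline.** Section 2 gives the framework and Section 3 two examples. Section 4 states the results, Section 5 applies them to the examples, and Section 6 treats welfare. Section 7 concludes. Appendix A lists standard facts and Appendix B contains the proofs.

## 2. General Framework

The state space $S$ and the action space $X$ are finite lattices. The least and greatest states are $\underline s$ and $\bar s$, and $Z=S\times X\times S$. "Increasing" is meant weakly. Vectors are ordered coordinatewise, $\gg$ means strictly greater in every coordinate, and $\mathbf 1=(1,\dots,1)$. Distributions are ordered by first-order stochastic dominance, $\le_{st}$.

**Definition 1.** A *subjective Markov decision process* (SMDP) consists of a true kernel $Q(s'|s,x)$, a payoff $u:Z\to\mathbb R$, a discount factor $\beta\in[0,1)$, models $\{Q_\theta:\theta\in\Theta\}$, and a prior $\mu_0$. The set $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior.

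Fix any initial distribution and any *optimal strategy*, meaning a rule that chooses a maximizer in (1) after every history. Ties may be broken in a random or history-dependent way. Let $P$ be the law of the process when transitions follow $Q$, and let $\mu_t$ be the posterior.

For $m\in\Delta(S\times X)$, put $(m\otimes Q)(s,x,s')=m(s,x)Q(s'|s,x)$. The weighted Kullback–Leibler divergence is

$$K(m,\theta)=\sum_{s,x,s'}m(s,x)Q(s'|s,x)\ln\frac{Q(s'|s,x)}{Q_\theta(s'|s,x)}.$$

**Definition 2.** An SMDP is *regular* if:

1. all entries of $Q$ and $Q_\theta$ are positive, and $Q_\theta$ is $C^3$ in $\theta$ on a neighborhood of $\Theta$;
2. $\mu_0$ has a strictly positive Lipschitz density on $\Theta$;
3. $\theta\mapsto Q_\theta(\cdot|s,x)$ is one-to-one for each $(s,x)$;
4. for each $m$, the function $K(m,\cdot)$ has a unique minimizer $\theta(m)$, which is interior and has a positive definite Hessian $H(m)$.

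Let $q_\theta(s,x)$ be the value of playing $x$ at $s$ and continuing optimally when the kernel is known to be $Q_\theta$.

**Definition 3 (EP).** A distribution $m$ is a *Berk–Nash equilibrium* if its state marginal equals $\sum_{s,x}m(s,x)Q(\cdot|s,x)$ and $x$ maximizes $q_{\theta(m)}(s,\cdot)$ whenever $m(s,x)>0$.

A policy $g:S\to X$ has a unique stationary distribution $m^g$ under $Q$. Write $\theta^g=\theta(m^g)$ and $\nu^g=m^g\otimes Q$. We call $g$ an *equilibrium* if $m^g$ is one. It is a *strict equilibrium* if $g(s)$ is the only maximizer of $q_{\theta^g}(s,\cdot)$ for every $s$. Let $\mathcal E$ be the set of strict equilibria.

**Definition 4.** The agent *settles on* $g$ if $x_t=g(s_t)$ for all large $t$, the empirical distribution of transitions converges to $\nu^g$, and $\mu_t$ converges weakly to the point mass at $\theta^g$.

## 3. Motivating Examples

**Example 1 (Effort with neglected spillovers).** This is a multi-task relative of the effort problem in EP and Ghosh (2025). Let $S=X=\{0,1\}^d$, where $s_i$ records the last success on task $i$ and $x_i$ records effort. The payoff is

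$$u=\sum_i\big[(R_i+B_ix_i)s_i'-c_ix_i\big],\qquad R_i\ge0,\quad B_i>0.$$

The agent believes that tasks succeed independently, with probabilities $\theta_ia_i(s_i,x_i)$. The known function $a_i$ is increasing and supermodular, with values in $(0,1]$. Her abilities $\theta_i\in[\underline\theta,\bar\theta]\subset(0,1)$ are unknown.

In truth, tasks succeed independently with probabilities $p_i(s,x)$ satisfying

$$\underline\theta a_i<p_i<\bar\theta a_i,\qquad 1-p_i(s,x)=f_i(s,x)\,\big(1-\bar\theta a_i(s_i,x_i)\big).$$

The factor $f_i$ is decreasing in $s$ and strictly decreasing in $x$. Effort on one task thus helps with the others, and the agent credits this spillover to her ability.

**Example 2 (A ring of tasks).** In Example 1 take $d=6$, $a_i\equiv1$, $R_i=0$, $B_i=1$, $c_i=\tfrac12$ and $\Theta=[0.1,0.9]^6$. With $y_j=2x_j-1$ and indices modulo 6, let

$$p_i=\frac12+\frac14\,y_{i-1}+\frac1{100}\sum_jy_j .$$

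Effort on one task mainly raises optimism about the next, so a wave of optimism can travel around the ring.

## 4. Main Results

**Assumption 1 (Monotone environment).** $Q(\cdot|s,x)$ is increasing in $(s,x)$ for $\le_{st}$.

**Assumption 2 (Complementarity in choice).** The function $q_\theta(s,\cdot)$ is supermodular. There is $c_q>0$ such that, whenever $x<\tilde x$, $s\le\tilde s$, $a\ge0$ and $\tilde\theta\ge\theta+a\mathbf 1$,

$$q_{\tilde\theta}(\tilde s,\tilde x)-q_{\tilde\theta}(\tilde s,x)\ \ge\ q_\theta(s,\tilde x)-q_\theta(s,x)+c_qa .$$

This is a strict form of Ghosh's requirement that higher states and higher beliefs raise the optimal action. It concerns only problems with known parameters and says nothing about (1). It implies that there is a greatest optimal policy $g_\theta$, and that $g_\theta(s)$ is increasing in $(s,\theta)$.

The effect of one observation on the best fit is given by the influence function and its true mean,

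$$\psi_m(s,x,s')=H(m)^{-1}\nabla_\theta\ln Q_\theta(s'|s,x)\big|_{\theta=\theta(m)},\qquad \bar\psi_m(s,x)=\sum_{s'}Q(s'|s,x)\psi_m(s,x,s').$$

**Assumption 3 (Complementarity in inference).** For every $m$:

- (a) $\bar\psi_m$ is increasing in $(s,x)$, and $\bar\psi_m(s,\tilde x)\gg\bar\psi_m(s,x)$ when $\tilde x>x$;
- (b) $\psi_m(s,x,\cdot)$ is increasing, and $\psi_m(s,x,\bar s)\gg\psi_m(s,x,\underline s)$.

Since $\bar\psi_m$ is the derivative of $\theta(m)$, part (a) is a strict form of the monotonicity of the best fit on which Ghosh's analysis rests. Part (b) says that a higher next state is better news.

**Assumption 4 (No ties).** If a policy of the form $g_\theta$ is an equilibrium, then it is strict.

This assumption is generic. The points $\theta^g$ do not depend on $u$. A tie at $\theta^g$ between $g(s)$ and another action $x$ is a linear equation in $u$, and $u(s,x,\cdot)$ enters only one side of it. So the assumption holds outside finitely many hyperplanes of payoff functions.

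**Theorem 1 (Convergence).** *In a regular SMDP satisfying Assumptions 1–4, under any optimal strategy, the agent almost surely settles on a strict Berk–Nash equilibrium.*

In particular, perpetual cycling and convergence to a mixed equilibrium both have probability zero.

**Theorem 2 (Attainability).** *In any regular SMDP, under any optimal strategy, the agent settles on each strict equilibrium with positive probability. Under Assumptions 1–4, the support of her long-run policy is therefore exactly $\mathcal E$, whatever the prior.*

A change in $(u,\beta)$ is a *positive shock* if it raises $g_\theta$ for every $\theta$.

**Theorem 3 (Comparative statics of learning).** *Consider a regular SMDP in which Assumptions 1–4 hold before and after a positive shock. In each problem, the policies on which the agent settles with positive probability form a nonempty lattice, on which $\theta^g$ and $m^g$ are increasing. The shock raises the least and the greatest of these policies, their limit beliefs, and their limit distributions.*

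Thus the smallest box that almost surely contains the limit belief moves up, and its lowest and highest corners are both reached with positive probability.

Now let $n$ agents observe a common state governed by $Q$, with $X=X_1\times\dots\times X_n$. Agent $j$ has her own payoff $u_j(s,x_j,s')$, discount factor, prior and models $Q^j_{\theta_j}(s'|s,x_j)$. She treats the others as part of the environment and solves her own problem (1). Put $\theta=(\theta_1,\dots,\theta_n)$ and $q_\theta=\sum_jq^j_{\theta_j}$. In the definitions of $K$, $H$ and $\psi$, replace $\ln Q_\theta$ by $\sum_j\ln Q^j_{\theta_j}$.

**Theorem 4 (Several learners).** *If each agent's problem satisfies Definition 2 and these objects satisfy Assumptions 1–4, then the agents almost surely settle on a strict equilibrium profile.*

**Short proof sketch.** Suppose that the agent fails to settle with positive probability. Then there is a late history, of length $T$, after which she is almost certain not to settle and the lower limit of her estimate is almost determined.

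We run two copies of the agent from this history and give one of them about $\sqrt T$ extra good outcomes. This changes probabilities by a bounded amount, so both copies are likely to behave as predicted. Optimal actions are within $O(1/t)$ of being optimal for the current estimate, and this lets us keep the copies ordered while the advantage builds up.

The lucky copy then dominates every small time shift of the other copy. An agent who does not settle keeps moving both up and down, so the range of dominated shifts grows geometrically until it reaches a fixed size. From then on the two estimates stay a fixed distance apart. This contradicts the prediction about their lower limits.

## 5. Analysis of Examples

**Example 1 (contd.).** The function $K(m,\cdot)$ is a sum of strongly convex functions of single coordinates, so $H(m)$ is a positive diagonal matrix. The score for $\theta_i$ depends on $s'$ only through $s_i'$ and is strictly increasing in it. Its true mean is

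$$\frac{p_i-\theta_ia_i}{\theta_i(1-\theta_ia_i)}=\frac1{\theta_i}\Big[1-f_i(s,x)\,\frac{1-\bar\theta a_i}{1-\theta_ia_i}\Big].$$

This is positive at $\underline\theta$, negative at $\bar\theta$, increasing in $s$ and strictly increasing in $x$. With any prior as in Definition 2, regularity and Assumption 3 follow. Assumption 1 holds because each $p_i$ is increasing.

For known $\theta$ the problem separates across tasks. Drop the index $i$, and let $\Delta$ be the value of state 1 minus the value of state 0. Then

$$\Delta=\max_xw(1,x)-\max_xw(0,x),\qquad w(s,x)=\theta a(s,x)(R+Bx+\beta\Delta)-cx .$$

For $\Delta\ge0$, the function $w$ is increasing in $s$. It is also supermodular in $(s,x,y)$, where $y$ is any one of $\theta,\Delta,R,\beta,-c$. Maximizing over $x$ preserves supermodularity. Value iteration from zero therefore shows that $\Delta$ is nonnegative and increasing in $(\theta,R,\beta,-c)$. The gain from effort is

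$$\theta\big[(a(s,1)-a(s,0))(R+\beta\Delta)+a(s,1)B\big]-c .$$

This gives Assumption 2 with $c_q=\min_iB_ia_i(0,1)$. The gain is strictly decreasing in $c$, so Assumption 4 holds once each $c_i$ avoids finitely many values.

The agent therefore settles almost surely. Lower costs, higher rewards $R_i$ and greater patience are positive shocks, and they raise the range of her possible long-run beliefs about all $d$ abilities.

**Example 2 (contd.).** Here $g_\theta$ works on task $i$ exactly when $\theta_i\ge\frac12$, in every state. A constant policy has best fit $\theta_i=p_i\neq\frac12$, and it is an equilibrium exactly when $x_i=x_{i-1}$ for all $i$. So Assumption 4 holds, and $\mathcal E$ consists of "never work" and "always work". There is also a mixed equilibrium with $\theta=\frac12\mathbf 1$.

The estimate of $\theta_i$ is the success frequency on task $i$. In time $\tau=\ln t$, its mean dynamics is $\dot\theta_i=p_i-\theta_i$ with $y_i=\operatorname{sign}(\theta_i-\frac12)$.

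This system has a periodic orbit. Let $\phi=(1+\sqrt5)/2$ and $\ell=\ln\phi$. Define $\omega(\tau)=1-\phi e^{-\tau}$ on $[0,3\ell]$, and extend it by $\omega(\tau+3\ell)=-\omega(\tau)$. The extension is continuous because $1-\phi^{-2}=\phi-1$, and almost everywhere $\dot\omega(\tau)=\operatorname{sign}\omega(\tau+\ell)-\omega(\tau)$. Then

$$\theta_i(\tau)=\tfrac12+\tfrac14\,\omega(\tau-i\ell)$$

is a solution, since $y_{i+3}=-y_i$ makes $\sum_jy_j=0$.

Approximation by the mean dynamics therefore cannot by itself establish convergence. Theorems 1 and 2 show that beliefs almost surely converge to $0.19\cdot\mathbf 1$ or to $0.81\cdot\mathbf 1$, each with positive probability.

**Remark (How much optimality is needed).** The proof of Theorem 1 allows optimization errors of order $1/t$. Errors of order $(\ln t)/t$ can defeat the theorem.

Take a single task with the payoff and models of Example 2, and let $p(x)=\frac14+\frac x2$. Let $Y_t$ be the number of successes minus the number of failures. Under the rule "work exactly when $Y_t<0$", we have $E\,2^{|Y_{t+1}|}\le\frac78E\,2^{|Y_t|}+2$, so $E\,2^{|Y_t|}\le16$. For large $C$, a union bound shows that with positive probability $|Y_t|\le C\ln(t+2)$ for all $t$.

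Let the agent use this rule until the bound first fails, and optimize afterwards. By Lemma 1 and its proof, her errors are $O((\ln t)/t)$. Yet she converges to the mixed equilibrium with positive probability.

## 6. Welfare Comparisons

Ghosh (2025) bounds the discounted loss from misspecification in terms of the distance between policies. For average payoffs our results give an exact answer. Let $\bar u(g)=\sum_z\nu^g(z)u(z)$. An agent who knows $Q$ can attain the average payoff $\bar u^*=\max_g\bar u(g)$.

**Corollary.** *Under the hypotheses of Theorem 1, the cost*
$$\bar u^*-\frac1t\sum_{j<t}u(s_j,x_j,s_{j+1})$$
*converges almost surely. Its limit has support $\{\bar u^*-\bar u(g):g\in\mathcal E\}$.*

This follows at once from Theorems 1 and 2. The largest element of this set is the best possible almost sure bound on the long-run cost, and it is the same for every regular prior.

## 7. Concluding Remarks and Extensions

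Under strict complementarities, the long-run outcomes of misspecified Bayesian learning in a generic finite MDP are exactly its strict Berk–Nash equilibria. Three questions remain open.

**Infinite spaces.** Our proof uses the finiteness of the set of policies, so it does not cover the continuous states and actions that Ghosh allows.

**Weak complementarities.** Assumption 3(a) lets the effect of an action on a parameter be arbitrarily small, but not zero.

**Selection probabilities.** Theorem 3 orders the supports of long-run outcomes. It does not claim that their distributions are stochastically ordered.

## Appendix A. Mathematical Preliminaries

We use three facts about orders. For the first two see Topkis (1998), and for the third see Kamae, Krengel and O'Brien (1977).

- A supermodular function on a finite lattice has a greatest maximizer. Under increasing differences, this maximizer is increasing in the parameter.
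- An increasing self-map of a finite lattice has a nonempty lattice of fixed points. The least and greatest fixed points rise when the map rises.
- Two distributions on a finite poset that are ordered by $\le_{st}$ can be coupled so that the draws are ordered almost surely.

We also use Lévy's zero–one law, $P(E\mid\mathcal F_t)\to\mathbf 1_E$ almost surely, and two facts about finite-dimensional martingales $Y$ that start at zero and have increments bounded by a constant $C$.

**(M1)** Almost surely $Y_t/t\to0$. If $Y$ starts at date $T$, then
$$P\Big(\sup_{t\ge T}|Y_t|/t\ge D/\sqrt T\Big)\le C'/D^2,$$
where $C'$ depends only on $C$ and the dimension. The bound follows from Doob's inequality on the intervals $[2^jT,2^{j+1}T]$.

**(M2)** Suppose that $Y$ moves only at predictable dates, and let $n_t$ count those dates before $t$. For each $c>0$ there is $L_0$, depending only on $c$, $C$ and the dimension, such that
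$$P\big(|Y_t|\le cn_t+L_0\text{ for all }t\big)\ge0.9 .$$
To see this, apply the maximal inequality to the nonnegative supermartingales $\exp(\pm aY_{t,i}-a^2C^2n_t/2)$, with $a>0$ small.

## Appendix B. Proofs

Part (i) proves six lemmas, part (ii) proves Theorem 1, and part (iii) proves Theorems 2–4. The letters $c,C$ denote positive constants that depend only on the primitives and may change from line to line. Constants with subscripts are fixed. We use the $\ell^1$ norm $|\cdot|$ on $\mathbb R^Z$ and the Euclidean norm $\|\cdot\|$ on $\mathbb R^d$.

Let $\rho=\min Q(s'|s,x)>0$ and $z_j=(s_j,x_j,s_{j+1})$. Put

$$N_t=\sum_{j<t}\delta_{z_j},\qquad \nu_t=\frac{N_t}{t},\qquad k(s,x)=\delta_{(s,x)}\otimes Q,\qquad \mathcal L(\nu,\theta)=\sum_{s,x,s'}\nu(s,x,s')\ln Q_\theta(s'|s,x).$$

Let $\mathcal N_0=\{m\otimes Q:m\in\Delta(S\times X)\}$. Let $\mathcal N$ be the set of points of $\Delta(Z)$ within distance $\rho_0$ of $\mathcal N_0$, where $\rho_0>0$ is fixed in Lemma 2. Both sets are compact and convex. Applying (M1) to $\sum_j(\delta_{z_j}-k(s_j,x_j))$ shows that

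$$\text{almost surely, }\ \nu_t\in\mathcal N\ \text{ for all large }t.\tag{2}$$

### (i) Auxiliary Lemmas

**Lemma 1 (Beliefs and actions).** *In a regular SMDP, the following hold for all small $\rho_0$.*

*(a) For $\nu\in\mathcal N$, the function $\mathcal L(\nu,\cdot)$ has a unique maximizer $\hat\theta(\nu)$. It is interior and $C^1$ in $\nu$, and $D\hat\theta(m\otimes Q)w=\sum_zw(z)\psi_m(z)$.*

*(b) Suppose $\nu_t\in\mathcal N$, and put $\theta_t=\hat\theta(\nu_t)$. Then $\int\|\theta-\theta_t\|^2d\mu_t\le C/t$, and $x_t$ maximizes $q_{\theta_t}(s_t,\cdot)$ up to $C/t$.*

*(c) Under Assumption 2 there is $C_0$ such that, when $\nu_t\in\mathcal N$,*
$$\theta\ge\theta_t+\tfrac{C_0}t\mathbf 1\ \Rightarrow\ x_t\le g_\theta(s_t),\qquad \theta\le\theta_t-\tfrac{C_0}t\mathbf 1\ \Rightarrow\ x_t\ge g_\theta(s_t).$$
*If a second history of length $t$ has $\tilde\nu_t\in\mathcal N$, $\tilde s_t\ge s_t$ and $\tilde\theta_t\ge\theta_t+\frac{C_0}t\mathbf 1$, then $\tilde x_t\ge x_t$.*

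*Proof.* (a) The function $\mathcal L(m\otimes Q,\cdot)$ equals $-K(m,\cdot)$ plus a constant, and $\theta(m)$ is continuous. By compactness, there is a fixed radius such that the ball of that radius around $\theta(m)$ lies in $\Theta$ and this function is uniformly concave on it. Outside the ball of half that radius, the function is uniformly below its maximum. Both properties survive small changes in $\nu$. The implicit function theorem now gives (a), and

$$-C\|\theta-\hat\theta(\nu)\|^2\le\mathcal L(\nu,\theta)-\mathcal L(\nu,\hat\theta(\nu))\le-c\|\theta-\hat\theta(\nu)\|^2\qquad(\nu\in\mathcal N,\ \theta\in\Theta).$$

(b) Let $p_0$ be the prior density. The posterior density of $v=\theta-\theta_t$ is proportional to
$$f(v)=p_0(\theta_t+v)\exp\{t[\mathcal L(\nu_t,\theta_t+v)-\mathcal L(\nu_t,\theta_t)]\}.$$
We have $f(v)\le Ce^{-ct\|v\|^2}$ and $\int f\ge ct^{-d/2}$. This gives the bound on the second moment.

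The gradient of $\mathcal L(\nu_t,\cdot)$ vanishes at $\theta_t$, its quadratic term is even, and $p_0$ is Lipschitz. Hence, on a ball of fixed radius,
$$|f(v)-f(-v)|\le C(t\|v\|^3+\|v\|)e^{-ct\|v\|^2}.$$
The mass outside the ball is exponentially small. Pairing $v$ with $-v$ gives $\|\int v\,d\mu_t\|\le C/t$.

For a continuation strategy $\pi$ from $s_t$, let $J^\pi(\theta)$ be its expected discounted payoff under $Q_\theta$. The probability of a sequence of $j$ transitions is a factor free of $\theta$ times a product of $j$ entries of $Q_\theta$. Its first two derivatives are therefore bounded by $Cj^2$ times that probability. Summing with discounting shows that $J^\pi$ has first and second derivatives bounded uniformly in $\pi$. Taylor's formula and the two moment bounds give
$$\Big|\int J^\pi d\mu_t-J^\pi(\theta_t)\Big|\le C/t .$$
Take the supremum over strategies that begin with $x$. The first term becomes the maximand of (1) at $x$, and the second becomes $q_{\theta_t}(s_t,x)$. This proves (b).

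(c) Suppose that $x$ is $\varepsilon$-optimal at $(s,\theta)$ and $\tilde x$ is $\varepsilon$-optimal at $(\tilde s,\tilde\theta)$, where $\tilde s\ge s$, $\tilde\theta\ge\theta+a\mathbf 1$ and $c_qa>2\varepsilon$. If $x\not\le\tilde x$, then Assumption 2 gives
$$q_{\tilde\theta}(\tilde s,x\vee\tilde x)-q_{\tilde\theta}(\tilde s,\tilde x)\ \ge\ q_{\tilde\theta}(\tilde s,x)-q_{\tilde\theta}(\tilde s,x\wedge\tilde x)\ \ge\ c_qa-\varepsilon>\varepsilon,$$
a contradiction. All three claims now follow from (b). ∎

Define
$$\lambda(w)=\min_{\nu\in\mathcal N,\ i\le d}\,(D\hat\theta(\nu)w)_i,\qquad w\in\mathbb R^Z.$$
The function $\lambda$ is positively homogeneous and superadditive. Let $\Lambda\ge1$ be a Lipschitz constant for $\lambda$ and for each coordinate of $\hat\theta$. Since $\mathcal N$ is convex,

$$\hat\theta(\tilde\nu)-\hat\theta(\nu)\ge\lambda(\tilde\nu-\nu)\mathbf 1\qquad(\nu,\tilde\nu\in\mathcal N).\tag{3}$$

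For a policy $g$, let $P_g$ be its true transition matrix and let $k_g(s)=k(s,g(s))$. Define the $\mathbb R^Z$-valued functions
$$b^g(s)=\sum_{j\ge0}\big(P_g^jk_g(s)-\nu^g\big),\qquad A^g(s,x)=k(s,x)-\nu^g+\sum_{s'}Q(s'|s,x)b^g(s')-b^g(s).$$
The series converges geometrically because $P_g$ is positive. We have $A^g(s,g(s))=0$, and

$$\delta_{z_j}=\nu^g+A^g(s_j,x_j)+\xi_j^g+b^g(s_j)-b^g(s_{j+1}),\tag{4}$$

where
$$\xi^g_j=\delta_{z_j}-k(s_j,x_j)+b^g(s_{j+1})-\sum_{s'}Q(s'|s_j,x_j)b^g(s')$$
is a bounded martingale difference. Averaging $A^g$ under $m^{\tilde g}$ gives

$$\nu^{\tilde g}-\nu^g=\sum_{s,x}m^{\tilde g}(s,x)A^g(s,x).\tag{5}$$

Assumptions 1–4 are in force for the rest of parts (i) and (ii).

**Lemma 2 (A cone of positive directions).** *There are $\rho_0>0$, $c_1\in(0,1]$ and $c_2>0$ for which the following hold. Write $w\preceq\tilde w$ if $\tilde w-w$ lies in the convex cone $\{w':\lambda(w')\ge c_1|w'|\}$.*

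*(a) If $g$ is increasing, then $A^g(s,x)\succeq0$ for $x\ge g(s)$, and $A^g(s,x)\preceq0$ for $x\le g(s)$. If also $\tilde g\ge g$, then $\nu^{\tilde g}\succeq\nu^g$ and $m^{\tilde g}\ge_{st}m^g$.*

*(b) If $(s,x)\le(\tilde s,\tilde x)$, then*
$$\lambda\big(k(\tilde s,\tilde x)-k(s,x)\big)\ge\begin{cases}c_2,&x\ne\tilde x,\\-c_2\rho/4,&x=\tilde x,\end{cases}\qquad\lambda\big(\delta_{(\tilde s,\tilde x,\bar s)}-k(s,x)\big)\ge c_2 .$$

*(c) For all pairs $(s,x)$ and $(\tilde s,\tilde x)$, ordered or not, $\lambda\big(\delta_{(\tilde s,\tilde x,\bar s)}-\delta_{(s,x,\underline s)}\big)\ge c_2$.*

*Proof.* Let $l$ be a linear functional such that $l(k(s,x))$ is increasing in $(s,x)$, and let $g$ be increasing. By Assumption 1, $P_g$ preserves increasing functions, so $l(b^g(\cdot))$ is increasing. Since $A^g(s,g(s))=0$, a second use of Assumption 1 gives

$$l(A^g(s,x))\ge l(k(s,x))-l(k(s,g(s)))\qquad\text{for }x\ge g(s),\tag{6}$$

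and the reverse inequality for $x\le g(s)$. Let $l$ integrate an increasing function of $(s,x)$. Then (5) and (6) give $m^{\tilde g}\ge_{st}m^g$.

Now let $l$ be a coordinate of $D\hat\theta(m\otimes Q)$, so that $l(k(s,x))$ is a coordinate of $\bar\psi_m(s,x)$. By (6) and Assumption 3(a), $l(A^g(s,x))$ is positive for $x>g(s)$ and negative for $x<g(s)$.

The function $\psi_m(s,x,\cdot)$ has mean zero under $Q_{\theta(m)}(\cdot|s,x)$. Full support and Assumption 3(b) therefore give
$$\psi_m(s,x,\bar s)\gg0\gg\psi_m(s,x,\underline s),\qquad\psi_m(s,x,\bar s)\gg\bar\psi_m(s,x).$$
So $l$ is positive on each vector in (b) and (c), except on $k(\tilde s,x)-k(s,x)$, where it is nonnegative.

Only finitely many vectors are involved, and $\mathcal N_0$ is compact. Choose $c_1$ and $c_2$ so that, for the nonzero vectors, all the required inequalities are strict when $\lambda$ is computed over $\mathcal N_0$. By continuity of $D\hat\theta$ they persist for small $\rho_0$. Finally, $\nu^{\tilde g}\succeq\nu^g$ follows from (5). ∎

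Let $\mathcal G=\{g_\theta:\theta\in\Theta\}$. Choose $\rho_1>0$ so small that:

- **(R1)** $\hat\theta(\nu)+a\mathbf 1\in\Theta$ whenever $\nu\in\mathcal N$ and $|a|\le\rho_1$.
- **(R2)** If $\nu\in\mathcal N$, $0\le r\le\rho_1$, $g=g_{\hat\theta(\nu)+r\mathbf 1}$ and $|\nu-\nu^g|\le\rho_1$, then $g\in\mathcal E$.
- **(R3)** If $g\in\mathcal E$, $|\nu_t-\nu^g|\le3\rho_1$ and $t$ is large, then $\nu_t\in\mathcal N$ and $x_t=g(s_t)$.

For (R2), Assumption 4 says that a policy $g\in\mathcal G\setminus\mathcal E$ is not optimal at $\theta^g$, so it is not optimal nearby. Property (R3) follows from strictness and Lemma 1(b). Let $U$ be the union of the closed balls of radius $\rho_1$ around the points $\nu^g$, $g\in\mathcal E$.

**Lemma 3 (Absorption).** *Almost surely, if $g\in\mathcal E$ and $|\nu_t-\nu^g|\le2\rho_1$ for infinitely many $t$, then the agent settles on $g$.*

*Proof.* If she follows $g$ at dates $t',\dots,t-1$, then (4) and (M1) give
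$$|\nu_t-\nu^g|\le\frac{t'}t|\nu_{t'}-\nu^g|+o(1),$$
where $o(1)\to0$ as $t'\to\infty$, uniformly in $t\ge t'$. Start at a large $t'$ with $|\nu_{t'}-\nu^g|\le2\rho_1$. By (R3) and induction, she follows $g$ forever. Then (4) gives $\nu_t\to\nu^g$, and Lemma 1(b) gives the convergence of $\mu_t$. ∎

We next pass to logarithmic time. Let $0<r\le\rho_1$. Consider a 2-Lipschitz path $\nu:[0,\infty)\to\mathcal N$ and a bounded measurable $\varphi:[0,\infty)\to\mathbb R^Z$ such that

$$\Big|\nu(\tau)-e^{\tau'-\tau}\nu(\tau')-\int_{\tau'}^\tau e^{v-\tau}\varphi(v)\,dv\Big|\le r\qquad(0\le\tau'\le\tau).\tag{7}$$

We call $\nu$ an *$r$-subsolution* if $\varphi$ can be chosen so that $\varphi(v)\preceq\nu^{\gamma(v)}$, where $\gamma(v)=g_{\hat\theta(\nu(v))+r\mathbf 1}$. We call it an *$r$-supersolution* if $\varphi$ can be chosen so that $\varphi(v)\succeq\nu^{\gamma(v)}$, where now $\gamma(v)=g_{\hat\theta(\nu(v))-r\mathbf 1}$.

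Extend $N_t$ to real $t$ by linear interpolation, and keep $\nu_t=N_t/t$. The path $\tau\mapsto\nu_{Te^\tau}$ is then 2-Lipschitz.

**Lemma 4 (Averaging).** *There is $D$ with the following property. For all large $T$ and every history of length $T$, with conditional probability at least $0.9$: if $\nu_t\in\mathcal N$ for all $t\ge T$, then $\tau\mapsto\nu_{Te^\tau}$ is both an $r$-subsolution and an $r$-supersolution, with $r=D/\sqrt T$.*

*Proof.* Divide time into blocks by $t_0=T$ and $t_{i+1}=t_i+\lceil\sqrt{t_i}\rceil$. At most $C\sqrt t$ blocks begin before $t$. Within a block, each coordinate of $\hat\theta(\nu_t)$ moves by at most $4\Lambda/\sqrt T$. Put $C_1=4\Lambda+C_0$ and
$$g_i^\pm=g_{\theta_{t_i}\pm C_1T^{-1/2}\mathbf 1}.$$
If $\nu_{t_i}\notin\mathcal N$, let $g_i^\pm$ be any fixed policy. For $t\in[j,j+1)$ with $j$ in block $i$, define
$$\varphi^\pm_t=\nu^{g_i^\pm}+A^{g_i^\pm}(s_j,x_j).$$

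Suppose that the path stays in $\mathcal N$. Lemma 1(c) gives $g_i^-(s_j)\le x_j\le g_i^+(s_j)$, so Lemma 2(a) gives $\varphi_t^+\preceq\nu^{g_i^+}$ and $\varphi^-_t\succeq\nu^{g_i^-}$. If $D\ge2C_1$, then also $g_i^+\le g_{\hat\theta(\nu_t)+r\mathbf 1}$ and $g_i^-\ge g_{\hat\theta(\nu_t)-r\mathbf 1}$. By Lemma 2(a), $\varphi^+$ and $\varphi^-$ satisfy the two order conditions.

Let $e^\pm(t)=N_t-N_T-\int_T^t\varphi^\pm_{t'}\,dt'$. By (4), at integer dates this is a martingale with bounded increments plus one bounded boundary term per block. The boundary terms total at most $C\sqrt t\le Ct/\sqrt T$. For large $D$, (M1) shows that with conditional probability at least $0.9$,
$$|e^\pm(t)|\le\frac{Dt}{2\sqrt T}\qquad\text{for all }t\ge T.$$
With $t=Te^\tau$ and $t'=Te^{\tau'}$, the left side of (7) is $|e^\pm(t)-e^\pm(t')|/t$, which is at most $r$. ∎

The next lemma is deterministic. The gap $\eta$ that it produces does not depend on $r$.

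**Lemma 5 (Sliding).** *There are $M_0,r_0,\eta>0$ with the following property. Let $0<r\le r_0$. Let $\nu$ be an $r$-subsolution that never enters $U$, and let $\tilde\nu$ be an $r$-supersolution with $\lambda(\tilde\nu(0)-\nu(0))\ge M_0r$. Then*
$$\hat\theta(\tilde\nu(\tau))\ge\hat\theta(\nu(\tau))+\eta\mathbf 1\qquad\text{for all large }\tau.$$

*Proof.* Choose $W_0\ge1$ with $2e^{1-W_0}\le\rho_1/3$. Set

$$W=|\mathcal G|W_0,\qquad\bar\varepsilon=\min\{1,\rho_1/3\},\qquad\alpha=\frac{c_1\rho e^{-W}}{12},\qquad\kappa=\frac{\alpha e^{-W}}{8\Lambda},$$

$$r_0=\kappa\bar\varepsilon,\qquad M_0=\frac{\alpha+2\Lambda}\kappa,\qquad\eta=\tfrac34\alpha e^{-W}\bar\varepsilon .$$

Let $(\varphi,\gamma)$ and $(\tilde\varphi,\tilde\gamma)$ be the functions attached to $\nu$ and $\tilde\nu$. Define the continuous function
$$G(\tau,\varepsilon)=\min_{0\le h\le\varepsilon}\lambda\big(\tilde\nu(\tau)-\nu(\tau+h)\big).$$
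Suppose that, for some $\tau_0\ge0$,

$$r/\kappa\le\varepsilon\le\bar\varepsilon\qquad\text{and}\qquad G(\tau_0,\varepsilon)\ge\alpha\varepsilon.\tag{8}$$

We show that (8) holds again at time $\tau_0+W$, with a larger $\varepsilon$ unless $\varepsilon=\bar\varepsilon$.

*Step 1: the order persists on $[\tau_0,\tau_0+W]$.* Subtract (7) for $\nu$, shifted by $h\in[0,\varepsilon]$, from (7) for $\tilde\nu$. By superadditivity,

$$\lambda\big(\tilde\nu(\tau)-\nu(\tau+h)\big)\ge e^{\tau_0-\tau}\alpha\varepsilon-2\Lambda r+\int_{\tau_0}^\tau e^{v-\tau}\lambda\big(\tilde\varphi(v)-\varphi(v+h)\big)dv.\tag{9}$$

Whenever $G(v,\varepsilon)\ge2r$, inequality (3) and the monotonicity of $g_\theta$ give

$$\tilde\gamma(v)\ge\gamma(v')\qquad\text{for all }v'\in[v,v+\varepsilon].\tag{10}$$

In that case $\tilde\varphi(v)\succeq\nu^{\tilde\gamma(v)}\succeq\nu^{\gamma(v+h)}\succeq\varphi(v+h)$. Distinct policies satisfy $|\nu^g-\nu^{\tilde g}|\ge\rho$, because every state has stationary mass at least $\rho$. Therefore

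$$\lambda\big(\tilde\varphi(v)-\varphi(v+h)\big)\ge c_1\rho\Big(\mathbf 1_{\{\tilde\gamma(v)\ne\gamma(v+h)\}}+\big|\nu^{\gamma(v+h)}-\varphi(v+h)\big|\Big)\ge0.\tag{11}$$

By (8), $2r\le2\Lambda r\le\alpha e^{-W}\varepsilon/4$. So if $G(\cdot,\varepsilon)\ge2r$ on $[\tau_0,\tau]$, where $\tau\le\tau_0+W$, then (9) and (11) give

$$G(\tau,\varepsilon)\ge\tfrac34\alpha e^{-W}\varepsilon>2r.\tag{12}$$

By continuity, (10)–(12) hold throughout $[\tau_0,\tau_0+W]$.

*Step 2: every shift yields a gain.* Fix $h\in[0,\varepsilon]$. Let $I=[\tau_0+h,\tau_0+h+W]$ and $F=\{v\in I:\tilde\gamma(v-h)=\gamma(v)\}$. We claim that

$$\operatorname{Leb}(I\setminus F)+\int_I\big|\nu^{\gamma(v)}-\varphi(v)\big|\,dv\ \ge\ \varepsilon/4.\tag{13}$$

Suppose not. For $v\in F$, (10) gives $\gamma(v)\ge\gamma(v')$ for all $v'\in[v-h,v-h+\varepsilon]$. This interval contains $[v-\varepsilon/2,v]$ if $h\ge\varepsilon/2$, and it contains $[v,v+\varepsilon/2]$ if $h<\varepsilon/2$.

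Every subinterval of $I$ of length $\varepsilon/4$ meets $F$. Hence any two points of $F$ are joined by a monotone sequence in $F$ with steps at most $\varepsilon/2$. It follows that $\gamma$ is increasing on $F$ in the first case and decreasing on $F$ in the second.

Split $I$ into $|\mathcal G|$ intervals of length $W_0$. If $\gamma|_F$ were nonconstant on each of them, it would take $|\mathcal G|+1$ different values. So there are a policy $g$ and an interval $I'=[v_0,v_0+W_0]$ with $\gamma=g$ on $F\cap I'$. Since (13) fails and two probability vectors are at distance at most 2, we get $\int_{I'}|\varphi-\nu^g|<\varepsilon/2$.

Pick $v\in F\cap[v_0+W_0-1,v_0+W_0]$. Applying (7) on $[v_0,v]$ gives
$$|\nu(v)-\nu^g|\le2e^{1-W_0}+\varepsilon/2+r\le\rho_1 .$$
Since $g=\gamma(v)$, property (R2) gives $g\in\mathcal E$. Thus $\nu(v)\in U$, a contradiction. This proves (13).

*Step 3: the range of shifts grows.* Insert (11) and (13) into (9) at $\tau=\tau_0+W$. This gives
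$$G(\tau_0+W,\varepsilon)\ge e^{-W}c_1\rho\,\varepsilon/4=3\alpha\varepsilon.$$
Let $\varepsilon'=\min\{\bar\varepsilon,(1+\frac\alpha{2\Lambda})\varepsilon\}$, so that $\varepsilon\le\varepsilon'\le2\varepsilon$. Since $\nu$ is 2-Lipschitz,
$$G(\tau_0+W,\varepsilon')\ge3\alpha\varepsilon-2\Lambda(\varepsilon'-\varepsilon)\ge2\alpha\varepsilon\ge\alpha\varepsilon'.$$
So (8) holds for $(\tau_0+W,\varepsilon')$.

To start the induction, take $\tau_0=0$ and $\varepsilon=r/\kappa$. Then $G(0,\varepsilon)\ge M_0r-2\Lambda\varepsilon=\alpha\varepsilon$. After finitely many steps $\varepsilon=\bar\varepsilon$. From then on (12) gives $\lambda(\tilde\nu(\tau)-\nu(\tau))\ge\eta$, and (3) completes the proof. ∎

It remains to create the initial advantage that Lemma 5 requires.

**Lemma 6 (Coupling).** *There are constants $L$ and $c_3>0$ with the following property. For every $M>0$, all large $T$, and every history $\mathsf h_T=(s_0,x_0,\dots,s_T)$ of positive probability, two continuations can be defined on one probability space so that:*

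*(a) the law of each has a density with respect to $P(\cdot|\mathsf h_T)$ whose second moment is at most $\rho^{-L}e^{M^2/\rho}$, and from date $2T$ each follows the true kernel and the agent's strategy;*

*(b) with probability at least $0.8$: if $\nu_t,\tilde\nu_t\in\mathcal N$ for $T\le t\le2T$, then*
$$\lambda(\tilde\nu_{2T}-\nu_{2T})\ge\frac{c_3M}{8\sqrt T}.$$

*Proof.* Each copy chooses actions by applying the agent's strategy to its own history. Transitions are drawn as follows.

1. For $T\le t<T+L$, set $s_{t+1}=\underline s$ and $\tilde s_{t+1}=\bar s$.
2. For $T+L\le t<2T$, call the date *lucky* with probability $M/\sqrt T$, independently of everything so far. On a lucky date, set $\tilde s_{t+1}=\bar s$ and draw $s_{t+1}$ from $Q(\cdot|s_t,x_t)$. On other dates, draw the next states from a coupling of $Q(\cdot|s_t,x_t)$ and $Q(\cdot|\tilde s_t,\tilde x_t)$.
3. From date $2T$, run the copies independently under $Q$.

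We specify the coupling in item 2. If the two state–action pairs are equal, the next states are equal. If $(s_t,x_t)<(\tilde s_t,\tilde x_t)$, both copies move to $\bar s$ with probability $\rho$. Removing this common mass preserves stochastic dominance, so the remaining mass can be coupled to give $s_{t+1}\le\tilde s_{t+1}$. In all other cases the draws are independent.

(a) A forced transition multiplies the second moment of the likelihood ratio by at most $1/\rho$. In item 2, the first copy has kernel $Q$. The second has kernel $(1-p)Q+p\delta_{\bar s}$ with $p=M/\sqrt T$, which multiplies the second moment by at most $1+p^2/\rho$. The product of these bounds is at most $\rho^{-L}e^{M^2/\rho}$.

(b) Put $\Gamma_t=\tilde N_t-N_t$ and $\chi_t=\mathbf 1_{\{s_t\ne\tilde s_t\}}$. By Lemma 2(c), $\lambda(\Gamma_{T+L})\ge c_2L$.

Let $\zeta$ be the first date in $[T+L,2T)$ with $(s_t,x_t)\not\le(\tilde s_t,\tilde x_t)$, and let $\zeta=2T$ if there is none. Call a date in $[T+L,\zeta)$ *active* if it is lucky or if the two pairs differ. Let $n_t$ count the active dates before $t$. At the other dates in $[T+L,\zeta)$, neither $\Gamma$ nor $\chi$ changes.

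Let $E_t$ condition on the joint past, the current actions and whether the current date is lucky. Put $c_3=c_2\rho/4$. At every active date,

$$\lambda\big(E_t[\Gamma_{t+1}-\Gamma_t]\big)-\frac{c_2}2E_t[\chi_{t+1}-\chi_t]\ge c_3.\tag{14}$$

To check this, use Lemma 2(b). If the date is lucky or the actions differ, the left side is at least $c_2-c_2/2$. Otherwise only the states differ. They merge with probability at least $\rho$, so the left side is at least $-c_2\rho/4+c_2\rho/2$.

Let $Y_t$ be the martingale part of $(\Gamma_t,\chi_t)$, started at $T+L$ and stopped at $\zeta$. Summing (14) and using superadditivity gives
$$\lambda(\Gamma_t)\ge c_2L-\frac{c_2}2+c_3n_t-C|Y_t|\qquad(T+L\le t\le\zeta).$$
By (M2), with probability at least $0.9$ we have $C|Y_t|\le c_3n_t/2+L_1$ for all $t$, where $L_1$ does not depend on $L$, $M$ or $T$. Choose the integer $L$ so that $c_2L\ge c_2/2+L_1+C_0$. On this event,

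$$\lambda(\Gamma_t)\ge C_0+c_3n_t/2\qquad(T+L\le t\le\zeta).\tag{15}$$

Suppose also that both paths stay in $\mathcal N$ and that $\zeta<2T$. By construction, $s_\zeta\le\tilde s_\zeta$. By (3) and (15), $\tilde\theta_\zeta\ge\theta_\zeta+(C_0/\zeta)\mathbf 1$. Lemma 1(c) then gives $x_\zeta\le\tilde x_\zeta$, contrary to the definition of $\zeta$. Hence $\zeta=2T$.

For large $T$, Chebyshev's inequality shows that with probability at least $0.9$ there are at least $M\sqrt T/2$ lucky dates. Each of them is active. Dividing (15) at $t=2T$ by $2T$ proves (b). ∎

### (ii) Proof of Theorem 1

Suppose that, with positive probability, the agent does not settle on a strict equilibrium. By (2), Lemma 3 and countable additivity, there are a date $T_0$ and an interval $J$ of length $\eta/2$ such that the following event $E$ has positive probability:

- for all $t\ge T_0$, we have $\nu_t\in\mathcal N$ and $|\nu_t-\nu^g|>2\rho_1$ for every $g\in\mathcal E$;
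- the lower limit of the first coordinate of $\theta_t$ lies in $J$.

Choose $M$ with $c_3M/8\ge M_0D$. Then choose $\epsilon>0$ with $\epsilon\rho^{-L}e^{M^2/\rho}\le0.01$. By Lévy's zero–one law, there are arbitrarily long histories $\mathsf h_T$ of positive probability with $P(E|\mathsf h_T)>1-\epsilon$. Take one with $T\ge T_0$ so large that Lemmas 4 and 6 apply, $2/T\le\rho_1$, and $r=D/\sqrt{2T}\le r_0$.

Construct the two copies of Lemma 6. By Lemma 6(a) and the Cauchy–Schwarz inequality, each copy lies in $E$ with probability at least $0.9$. Each copy satisfies the conclusion of Lemma 4, started at date $2T$, with probability at least $0.9$. The event in Lemma 6(b) has probability at least $0.8$. So all five events occur together with probability at least $0.4$.

On their intersection, $\tau\mapsto\nu_{2Te^\tau}$ is an $r$-subsolution. It never enters $U$, because interpolation moves it by at most $2/T\le\rho_1$. The path $\tau\mapsto\tilde\nu_{2Te^\tau}$ is an $r$-supersolution, and
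$$\lambda(\tilde\nu_{2T}-\nu_{2T})\ge M_0D/\sqrt T\ge M_0r.$$
Lemma 5 gives $\tilde\theta_t\ge\theta_t+\eta\mathbf 1$ for all large $t$. The lower limits of the two first coordinates therefore differ by at least $\eta$. But both lie in $J$, which has length $\eta/2$. This is a contradiction. ∎

### (iii) Proofs of Theorems 2–4

**Proof of Theorem 2.** Let $g\in\mathcal E$ and $\theta^*=\theta^g$. Let $\mathcal K$ be the convex hull of $\nu^g$ and the set $\{m\otimes Q_{\theta^*}:m\in\Delta(S\times X)\}$. It is compact.

By part 4 of Definition 2, $\theta^*$ is the unique maximizer of $\mathcal L(\nu^g,\cdot)$. By part 3 and Gibbs' inequality, it is the unique maximizer of $\mathcal L(m\otimes Q_{\theta^*},\cdot)$. It is therefore the unique maximizer of $\mathcal L(\nu,\cdot)$ for every $\nu\in\mathcal K$.

Fix $\epsilon>0$. By compactness there is $a>0$ with two properties, for all $\nu$ close enough to $\mathcal K$. First, $\mathcal L(\nu,\theta)\le\mathcal L(\nu,\theta^*)-2a$ when $\|\theta-\theta^*\|\ge\epsilon$. Second, $\mathcal L(\nu,\theta)\ge\mathcal L(\nu,\theta^*)-a$ on a fixed ball around $\theta^*$. So when $\nu_t$ is close to $\mathcal K$, the posterior mass of $\{\|\theta-\theta^*\|\ge\epsilon\}$ is $O(e^{-at})$.

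The functions $J^\pi$ in the proof of Lemma 1 are uniformly Lipschitz. Hence the maximand of (1) is within $C\int\|\theta-\theta^*\|d\mu_t$ of $q_{\theta^*}(s_t,\cdot)$. Since $g$ is strict, a small $\epsilon$ yields $\rho_2>0$ such that, for all large $t$,

$$\operatorname{dist}(\nu_t,\mathcal K)\le\rho_2\quad\Rightarrow\quad x_t=g(s_t).\tag{16}$$

If transitions were drawn from $Q_{\theta^*}$, then (M1) would give $\operatorname{dist}(\nu_t,\mathcal K)\to0$. So there are arbitrarily long histories, consistent with the agent's strategy, with $\operatorname{dist}(\nu_T,\mathcal K)\le\rho_2/2$. They have positive probability under $P$, because $Q$ has full support.

Fix such a history with $T$ large. By (M1), with conditional probability at least $\frac12$,
$$\Big|\sum_{T\le j<t}\xi_j^g\Big|+2\max_s|b^g(s)|\le\frac{\rho_2t}2\qquad\text{for all }t\ge T.$$
On this event, suppose that the agent follows $g$ at dates $T,\dots,t-1$. By (4), $\nu_t$ is within $\rho_2/2$ of $\frac Tt\nu_T+(1-\frac Tt)\nu^g$, and hence within $\rho_2$ of $\mathcal K$. By (16) and induction, she follows $g$ forever. She then settles on $g$, by (4), (M1) and Lemma 1(b).

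The second sentence of the theorem now follows from Theorem 1. ∎

**Proof of Theorem 3.** The increasing policies form a finite lattice. By Lemma 2(a) and (3), the maps $g\mapsto m^g$ and $g\mapsto\theta^g$ are increasing on it. So $\Phi(g)=g_{\theta^g}$ is an increasing self-map of this lattice.

A fixed point of $\Phi$ is an equilibrium in $\mathcal G$, and so it is strict by Assumption 4. Conversely, every strict equilibrium is a fixed point. Thus $\mathcal E$ is a nonempty lattice, and by Theorems 1 and 2 it is the set of policies reached with positive probability.

A positive shock leaves the maps $g\mapsto m^g$ and $g\mapsto\theta^g$ unchanged, and it raises $\Phi$. It therefore raises the least and greatest fixed points, together with their beliefs and distributions. ∎

**Proof of Theorem 4.** The stacked log-likelihood is a sum over agents, so $\hat\theta$ is the profile of their individual estimates. Apply Lemma 1(a) and (b) to each agent. The action profile then maximizes $q_{\theta_t}(s_t,\cdot)$ up to $C/t$, and Lemma 1(c) follows as before.

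In Lemma 2, agent $j$'s block of $\psi_m(s,x,\cdot)$ has mean zero under her own model at her best fit, which gives the same inequalities. Lemmas 3–6 and part (ii) use optimality only through Lemma 1. They apply without change to the strategy profile, viewed as a single strategy with values in $X$. ∎
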